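\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\sle}{\sigma_{\ell}}
\newcommand{\sri}{\sigma_{r}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Left spectra in finite von Neumann algebras]{On left spectra of commuting operators in finite von Neumann algebras}
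\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an open set $D\subset\C^n$ is pseudoconvex if and only if every commuting $n$-tuple in a finite von Neumann algebra with left spectrum in $D$ has Taylor spectrum in $D$. In particular the two spectra can differ for every $n\ge2$. We also show that the Harte spectrum of such a tuple can differ from its Taylor spectrum exactly when $n\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a finite von Neumann algebra and let $T=(T_1,\dots,T_n)$ be a tuple of commuting elements of $\cM$. Following Harte \cite{Har}, the left spectrum $\sle(T)$ (resp.\ the right spectrum $\sri(T)$) is the set of $\lambda\in\C^n$ such that the elements $T_i-\lambda_i$ generate a proper left (resp.\ right) ideal. Their union is the Harte spectrum. It is contained in the Taylor spectrum $\sigma(T)$, which is the set of $\lambda$ such that the Koszul complex of $T-\lambda$ is not exact, and which carries the holomorphic functional calculus \cite{Tay1,Tay2}.

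If $n=1$ then all these sets coincide, because a one-sided inverse in $\cM$ is an inverse. For general $n$, Schultz \cite{Sch} has attached to $T$ a joint Brown measure. Charlesworth, Dykema, Sukochev and Zanin \cite{CDSZ} proved that its support lies in $\sigma(T)$, and even in $\sle(T)$, a set which they describe as ``ostensibly smaller''. As far as we know, it has remained open whether $\sle(T)$ can really be smaller than $\sigma(T)$ in a finite von Neumann algebra. We show that it can, and that the difference is governed by Hartogs' phenomenon. Let $\cR$ be the hyperfinite $\mathrm{II}_1$ factor.

\begin{thm}\label{intro-main}
For an open subset $D$ of $\C^n$ the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is pseudoconvex;
\item[(ii)] if $T$ is a commuting $n$-tuple in a finite von Neumann algebra and $\sle(T)\subset D$, then $\sigma(T)\subset D$;
\item[(iii)] if $T$ is a commuting $n$-tuple in $\cR$ and $\sle(T)\subset D$, then $\sri(T)\subset D$.
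\end{itemize}
\end{thm}

\begin{rem}
Passing to adjoints exchanges left and right. So in a finite von Neumann algebra the sets $\sle(T)$, $\sri(T)$ and $\sigma(T)$ have the same pseudoconvex neighbourhoods. The unilateral shift shows that finiteness cannot be dropped.
\end{rem}

For arbitrary commuting operators, $\sigma(T)$ lies in the polynomially convex hull of $\sle(T)$, see \cite{SZ}. In a finite algebra the spectral mapping theorems give $p(\sle(T))=\sigma(p(T))=p(\sigma(T))$ for every polynomial $p$, which improves this to the rationally convex hull. Theorem \ref{intro-main} goes beyond these algebraic hulls. For instance, it gives $\sigma(T)=\sle(T)$ whenever $\sle(T)$ is a compact subset of a totally real submanifold. Such sets have a basis of pseudoconvex neighbourhoods but need not be rationally convex, see \cite{Sto}.

The implication (iii)$\Rightarrow$(i) comes from a more precise statement. For a compact set $K\subset\C^n$, let $\OO(K)$ be the ring of germs of holomorphic functions along $K$, and put
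\[
\widetilde K:=\{\lambda\in\C^n: z_1-\lambda_1,\dots,z_n-\lambda_n\text{ generate a proper ideal of }\OO(K)\}.
\]
This set contains $K$. We call it the projected envelope of holomorphy of $K$.

\begin{thm}\label{intro-env}
For every non-empty compact set $K\subset \C^n$ there is a commuting $n$-tuple $T$ in $\cR$, which is a direct sum of tuples of matrices, such that
\[
\sle(T)=K,\qquad \sri(T)=\sigma(T)=\widetilde K.
\]
\end{thm}

For example, if $n\ge2$ then the left spectrum can be the unit sphere while the Taylor spectrum is the closed unit ball.

\begin{rem}
If $\widetilde K$ is an intersection of pseudoconvex open sets, then the two theorems show that $\widetilde K$ is the largest Taylor spectrum of a commuting tuple in a finite von Neumann algebra with left spectrum $K$. For other $K$ we do not know whether the upper bound given by Theorem \ref{intro-main} is attained.
\end{rem}

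One may also ask whether the left and right spectra together determine $\sigma(T)$. For $0\le k\le n$ let $\Sigma_k(T)$ be the set of $\lambda$ such that the Laplacian of the Koszul complex of $T-\lambda$ is not invertible in degree $k$. Then $\Sigma_0(T)=\sri(T)$, $\Sigma_n(T)=\sle(T)$ and $\bigcup_k\Sigma_k(T)=\sigma(T)$. We set $\Sigma_{-1}(T)=\Sigma_{n+1}(T)=\emptyset$. Our last theorem determines all the sets of degrees which can occur at a point.

\begin{thm}\label{intro-degrees}
\begin{itemize}
\item[(i)] If $T$ is a commuting $n$-tuple in a finite von Neumann algebra, then $\Sigma_k(T)\subset\Sigma_{k-1}(T)\cup\Sigma_{k+1}(T)$ for $0\le k\le n$.
\item[(ii)] Let $Z\subset\{0,\dots,n\}$ be a union of pairs of consecutive integers. There is a commuting $n$-tuple $T$ in $\cR$ such that $\Sigma_k(T)$ is the closed unit polydisc for $k\in Z$, and is the topological boundary of this polydisc for $k\notin Z$.
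\end{itemize}
In particular, the Harte and Taylor spectra agree for all commuting $n$-tuples in finite von Neumann algebras if and only if $n\le2$.
\end{thm}

We now describe where pseudoconvexity and finiteness enter the proof of (i)$\Rightarrow$(ii) in Theorem \ref{intro-main}. The aim is to define $f(T)$ for $f\in\OO(D)$ before knowing that $\sigma(T)\subset D$. We do this one vector at a time, by looking for a map $\Phi$ on holomorphic functions such that $\Phi(z_if)=T_i\Phi(f)$ and $\Phi(1)$ is a given vector. Pseudoconvexity implies that there is at most one such map. We prove this by a Carleman estimate, in the manner of Andreotti--Vesentini \cite{AV} and H\"ormander \cite{Ho65}, for the Koszul--Dolbeault complex underlying Taylor's calculus \cite{Tay2}. The weight is not plurisubharmonic, so the $\db$-Laplacian loses its positivity on $(0,1)$-forms. This is exactly the component which the hypothesis on $\sle(T)$ controls. A compactness argument turns uniqueness into an estimate, so that approximate solutions converge to exact ones. Finiteness is used only at the end, where the theorem of Haagerup--Schultz \cite{HS} supplies the approximate solutions.

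\subsection{Application to matrices}
Although all the spectra above coincide for commuting matrices, the theorem has the following quantitative content for them.

\begin{cor}
Let $D\subset\C^n$ be pseudoconvex and let $R,\epsilon>0$. There is $c>0$ with the following property. Let $T$ be a commuting $n$-tuple of matrices of any size, such that $\|T_i\|\le R$ and
\[
\sum_i\|(T_i-\lambda_i)x\|^2\ge\epsilon\|x\|^2
\]
for all vectors $x$ and all $\lambda\notin D$. Then all the Koszul Laplacians of $T-\lambda$ are bounded below by $c$, for all $\lambda\notin D$.
\end{cor}

\begin{proof}
Otherwise let $T$ be the direct sum of a sequence of counterexamples with $c\to0$. It lies in a product of matrix algebras and $\sle(T)\subset D$, so $\sigma(T)\subset D$. Its Laplacians are therefore invertible on the closed set $\C^n\setminus D$. Their lower bounds are continuous in $\lambda$ and tend to infinity with $\lambda$, so they are bounded away from zero on this set. This is a contradiction.
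\end{proof}

\subsection{Organization}
We fix notation in \S\ref{sec-notation} and collect the results that we quote in \S\ref{sec-prelim}. The uniqueness statement is proved in \S\ref{sec-input}, and the implication (i)$\Rightarrow$(ii) of Theorem \ref{intro-main} in \S\ref{sec-main}. In \S\ref{sec-env} we prove Theorem \ref{intro-env} and finish the proof of Theorem \ref{intro-main}. Theorem \ref{intro-degrees} is proved in \S\ref{sec-further}.

\section{Notation}\label{sec-notation}

Let $T$ be a commuting $n$-tuple of bounded operators on a Hilbert space $H$. Let $\varepsilon_i$ be exterior multiplication by the $i$-th basis vector on $\bigwedge\C^n$, and let $\iota_i$ be its adjoint. The Koszul complex of $T-\lambda$ has $H\otimes\bigwedge^k\C^n$ in degree $k$, and its differential is
\[
d=d(\lambda):=\sum_i(T_i-\lambda_i)\otimes\iota_i.
\]
We write $d_k$ and $\Delta_k=\Delta_k(\lambda)$ for the restrictions of $d$ and $d^*d+dd^*$ to degree $k$. Thus
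\[
\Delta_0=\sum_i(T_i-\lambda_i)(T_i-\lambda_i)^*,\qquad
\Delta_n=\sum_i(T_i-\lambda_i)^*(T_i-\lambda_i).
\]
The operator $\Delta_k$ is invertible if and only if the complex is exact in degree $k$ and $d_k$ has closed range. This gives the description of $\sle$, $\sri$ and $\sigma$ by the compact sets $\Sigma_k$ stated in the introduction; see \cite{Cur} for background. All these sets depend only on the unital $C^*$-algebra generated by $T$.

If $B_1,\dots,B_n$ commute with every $T_j$, then
\begin{equation}\label{bezout}
\sum_i(T_i-\lambda_i)B_i=1\quad\Longrightarrow\quad\lambda\notin\sigma(T),
\end{equation}
since $\sum_i B_i\otimes\varepsilon_i$ is a contracting homotopy.

Every countable product of matrix algebras embeds unitally in $\cR$: write $1$ as a sum of non-zero orthogonal projections $p_m$ and embed the $m$-th matrix algebra unitally in $p_m\cR p_m$. So a bounded direct sum of a sequence of tuples on finite dimensional Hilbert spaces may be regarded as a tuple in $\cR$.

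We write $\DD$ for the open unit disc. If $\Omega\subset\C^n$ is bounded and open, then $A^2(\Omega)$ is the space of square integrable holomorphic functions on $\Omega$. For a Hilbert space $Y$ we put $A^2(\Omega,Y):=A^2(\Omega)\otimes Y$. Tensor products of Hilbert spaces are always completed. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec-prelim}

\subsection{Bergman spaces}\label{sec-bergman}
In \S\S\ref{sec-prelim}--\ref{sec-main} we assume that $n\ge2$, and we fix a pseudoconvex open set $D\subset\C^n$ and a non-empty compact set $K\subset D$. By \cite[Thm.~2.6.11]{Ho} there is a smooth strictly plurisubharmonic exhaustion function $u$ on $D$. After subtracting a constant we may assume that $u<0$ on $K$ and that $0$ is a regular value of $u$. Put
\[
D_0:=\{u<0\},\qquad D_1:=\{u<1\}.
\]
Both sets are bounded and pseudoconvex. Moreover, $D_0$ is a finite union of smoothly bounded strictly pseudoconvex domains with disjoint closures. Let $\Pi:L^2(D_0)\to A^2(D_0)$ be the orthogonal projection. We need the following classical facts.

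\begin{thm}\label{scv}
\begin{itemize}
\item[(i)] Let $\Omega$ be bounded and pseudoconvex and let $q\ge1$. Every $\db$-closed $g\in L^2_{0,q}(\Omega)$ is of the form $\db w$ with $\|w\|\le C\|g\|$, where $C$ depends only on $\Omega$.
\item[(ii)] $\OO(D)$ is dense in $A^2(D_0)$.
\item[(iii)] If $\varphi$ is continuous on $\overline D_0$, then $f\mapsto\varphi f-\Pi(\varphi f)$ is a compact operator from $A^2(D_0)$ to $L^2(D_0)$.
\item[(iv)] If $\lambda\notin D$, then there are $f_i\in\OO(D)$ with $\sum_i(z_i-\lambda_i)f_i=1$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is \cite[Thm.~2.2.3]{Ho65}. By \cite{Ker} the functions holomorphic near $\overline D_0$ are dense in $A^2(D_0)$, and by \cite[Thm.~4.3.2]{Ho} they are uniform limits on $\overline D_0$ of elements of $\OO(D)$. This gives (ii). For (iii) see \cite{Ven} or \cite[Ch.~4]{Str}. Part (iv) follows from Cartan's Theorem B.
\end{proof}

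\subsection{Haagerup--Schultz projections}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $L^2(\cM,\tau)$. For $A\in\cM$ and a Borel set $E\subset\C$, Haagerup and Schultz \cite{HS} construct a projection $P(A,E)\in\cM$. It is increasing in $E$, it satisfies $P(A-a,E-a)=P(A,E)$ for $a\in\C$, and its range is invariant under all operators commuting with $A$. If $T$ is a commuting tuple in $\cM$ and $E=E_1\times\dots\times E_n$ is a Borel rectangle, we put $P(T,E):=\bigwedge_iP(T_i,E_i)$. The range of this projection is invariant under every $T_i$.

\begin{thm}\label{hs}
\begin{itemize}
\item[(i)] The operators $|A^N|^{1/N}$ converge strongly as $N\to\infty$. For $r>0$, the spectral projection of the limit for $[0,r]$ is $P(A,r\overline\DD)$.
\item[(ii)] If $Q\in\cM$ is a non-zero $A$-invariant projection, then $P(AQ,E)$, computed in $Q\cM Q$, is equal to $P(A,E)\wedge Q$.
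\item[(iii)] There is a probability measure $\nu_T$ on $\C^n$ with $\nu_T(E)=\tau(P(T,E))$ for all Borel rectangles $E$. If $\C^n$ is a countable disjoint union of Borel rectangles $E^{(j)}$, then $\bigvee_jP(T,E^{(j)})=1$.
\item[(iv)] The support of $\nu_T$ is contained in $\sle(T)$.
\end{itemize}
\end{thm}

\begin{proof}
See \cite[Thm.~8.1]{HS} for (i), \cite[Lem.~3.3]{Sch} for (ii), \cite[Thms.~4.1, 5.3]{Sch} for (iii), and \cite{CDSZ} for (iv).
\end{proof}

\section{Complex analytic input}\label{sec-input}

Let $T$ be a commuting tuple on a Hilbert space $H$. For a bounded linear map $\Phi:A^2(D_0)\to H$ we put
\[
\df(\Phi):=\sum_i\|T_i\Phi-\Phi z_i\|,
\]
where $z_i$ acts by multiplication. We call $\Phi$ a \emph{module map} if $\df(\Phi)=0$. This section is devoted to the following statement, in which no finiteness is assumed.

\begin{prop}\label{unique}
Assume that $\sle(T)\subset D_0$. If $\Phi:A^2(D_0)\to H$ is a module map and $\Phi(1)=0$, then $\Phi=0$.
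\end{prop}

Polynomials need not be dense in $A^2(D_0)$, so this requires an argument.

\subsection{The weight}
Let $B$ be an open ball with centre $0$ and radius $R_0$ which contains the compact set $\{u\le3\}$, and let $b:=R_0^2+1$. Choose a smooth non-decreasing function $\chi$ on $\mathbb R$ such that $\chi(s)=s$ for $s\le2$ and $\chi$ is constant on $[3,\infty)$. We extend $\chi\circ u$ by this constant to a smooth function on $\C^n$ and put
\[
\psi:=|z|^2+b\,\chi\circ u.
\]
Then
\begin{equation}\label{gap}
\psi\le 2b-1\ \text{ on }D_1,\qquad \psi\ge2b\ \text{ on }\{u\ge2\}.
\end{equation}
On $D$, the Levi form of $\psi$ is
\[
\xi\mapsto|\xi|^2+b\chi'(u)\sum_{j,k}u_{j\bar k}\xi_j\bar\xi_k+b\chi''(u)|\partial u(\xi)|^2 .
\]
It is positive definite on the kernel of $\partial u$. Hence the Levi form of $\psi$ has at least $n-1$ positive eigenvalues at every point of $\C^n$. It is positive definite near $\overline D_1$ and near $\partial B$.

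Let $\|\cdot\|_t$ be the norm of $L^2(B,e^{-t\psi})$, let $\db$ have its maximal domain, and let $\db^*$ be its Hilbert space adjoint for this norm. Put $Q_t(f):=\|\db f\|_t^2+\|\db^*f\|_t^2$. The next lemma is a variant of the estimates in \cite[\S3.3]{Ho65}.

\begin{lem}\label{scalar}
There are $c,C>0$ such that the following hold for all large $t$ and all $(0,q)$-forms $f\in\Dom\db\cap\Dom\db^*$:
\begin{itemize}
\item[(i)] if $q\ge2$, then $Q_t(f)\ge ct\|f\|_t^2$;
\item[(ii)] if $q=1$, then $Q_t(f)\ge ct\int_{D_1}|f|^2e^{-t\psi}-C\|f\|_t^2$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[\S2.1]{Ho65} we may assume that $f$ is smooth on $\overline B$. Since $B$ is convex, the Morrey--Kohn--H\"ormander identity of \emph{loc.\ cit.} gives
\begin{equation}\label{mkh}
Q_t(f)\ge\sum_{|J|=q}\sum_j\Big\|\frac{\partial f_J}{\partial\bar z_j}\Big\|_t^2
+t\sum_{|I|=q-1}\sum_{j,k}\int_B\psi_{j\bar k}f_{jI}\overline{f_{kI}}\,e^{-t\psi},
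\end{equation}
where $I$ and $J$ are increasing multi-indices.

Let $p\in\overline B$, and assume that $q\ge2$ or that $p\in\overline D_1$. We claim that there is $c_p>0$ such that $Q_t(f)\ge c_pt\|f\|_t^2$ for all $t>0$ and all $f$ supported in a small neighbourhood of $p$, which does not depend on $t$. If the Levi form is positive definite at $p$, this follows from \eqref{mkh}. Otherwise $p\in B$ and $q\ge2$. After a unitary change of coordinates the Levi form at $p$ is diagonal, with eigenvalues $\mu_1,\dots,\mu_{n-1}>0\ge\mu_n$. For $g\in C_c^\infty(B)$, integration by parts gives
\[
\Big\|\frac{\partial g}{\partial\bar z_n}\Big\|_t^2+t\int_B\psi_{n\bar n}|g|^2e^{-t\psi}
=\Big\|\frac{\partial g}{\partial z_n}-t\frac{\partial\psi}{\partial z_n}g\Big\|_t^2\ge0.
\]
We apply this to each $f_J$ in \eqref{mkh}. Given $\eta>0$, we obtain for $f$ supported sufficiently near $p$ that
\[
Q_t(f)\ge t\sum_J\Big(\sum_{j\in J}\mu_j-\mu_n-\eta\Big)\|f_J\|_t^2 .
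\]
Each $J$ contains an index less than $n$, so $\sum_{j\in J}\mu_j-\mu_n\ge\min_{j<n}\mu_j$. The claim follows.

Choose finitely many smooth real functions $\chi_\nu$, each supported in one of these neighbourhoods, such that $\sum\chi_\nu^2\ge1$ on $\overline B$ in case (i), and on $\overline D_1$ in case (ii). The commutators of $\chi_\nu$ with $\db$ and $\db^*$ are bounded independently of $t$. Hence $\sum_\nu Q_t(\chi_\nu f)\le C(Q_t(f)+\|f\|_t^2)$. Applying the claim to each $\chi_\nu f$ proves both parts.
\end{proof}

Expanding in an orthonormal basis, we see that Lemma \ref{scalar} and Theorem \ref{scv}(i) remain true for forms with values in a Hilbert space.

\subsection{The Koszul--Dolbeault complex}
Let $S$ be a commuting tuple on a Hilbert space $Y$. For a bounded open set $\Omega$ we put
\[
\mathcal C^j(\Omega):=\bigoplus_{q-k=j}L^2_{0,q}(\Omega)\otimes Y\otimes{\textstyle\bigwedge^k}\C^n .
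\]
We refer to $q$ as the type of a summand. Let $d$ act on forms of type $q$ pointwise by $(-1)^q\sum_i(S_i-z_i)\otimes\iota_i$. It is bounded, preserves $\Dom\db$, and anticommutes with $\db$. Thus $\nabla:=\db+d$ is a closed, densely defined operator $\mathcal C^j(\Omega)\to\mathcal C^{j+1}(\Omega)$ with domain $\Dom\db$, and $\nabla^2=0$.

\begin{lem}\label{solve}
Assume that $\sri(S)\subset D_1$. There is $C>0$ such that, for all large $t$ and all $g\in\mathcal C^1(B)$ with $\nabla g=0$, there is $v\in\mathcal C^0(B)$ with $\nabla v=g$ and $\|v\|_t\le C\|g\|_t$.
\end{lem}

\begin{proof}
By the usual Hilbert space argument \cite[\S1.1]{Ho65}, it suffices to find $c>0$, independent of large $t$, such that
\begin{equation}\label{coercive}
\|\nabla f\|_t^2+\|\nabla^*f\|_t^2\ge c\|f\|_t^2
\end{equation}
for all $f\in\mathcal C^1(B)\cap\Dom\db\cap\Dom\db^*$. Since $d^*$ is multiplication by a smooth operator valued function, it preserves $\Dom\db$. So the left hand side of \eqref{coercive} equals
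\[
Q_t(f)+\|df\|_t^2+\|d^*f\|_t^2+2\Real\langle\Theta f,f\rangle_t,\qquad \Theta:=d^*\db+\db d^* .
\]
Up to sign, $\Theta$ is $\sum_i(d\bar z_i\wedge\,\cdot\,)\otimes\varepsilon_i$. It is bounded independently of $t$, and it raises the type by one.

Write $f=f_1+f'$, where $f_1$ has type $1$ and $f'$ is the sum of the components of type at least $2$. Then
\[
|\langle\Theta f,f\rangle_t|=|\langle\Theta f,f'\rangle_t|\le C\|f\|_t\|f'\|_t .
\]
The form $f_1$ has Koszul degree $0$, and the compact set $\overline B\setminus D_1$ does not meet $\sri(S)$. Hence there is $c_0>0$, independent of $t$, such that
\[
\|d^*f\|_t^2\ge\|d^*f_1\|_t^2\ge c_0\int_{B\setminus D_1}|f_1|^2e^{-t\psi}.
\]
Finally $Q_t(f)=Q_t(f_1)+Q_t(f')\ge t^{-1/2}Q_t(f_1)+Q_t(f')$ for $t\ge1$. So Lemma \ref{scalar} gives
\[
Q_t(f)\ge ct^{1/2}\int_{D_1}|f_1|^2e^{-t\psi}-Ct^{-1/2}\|f_1\|_t^2+ct\|f'\|_t^2 .
\]
As soon as $ct^{1/2}\ge c_0$, the left hand side of \eqref{coercive} is therefore at least
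\[
(c_0-Ct^{-1/2})\|f_1\|_t^2+ct\|f'\|_t^2-C\|f\|_t\|f'\|_t .
\]
For large $t$ this is at least $\frac{c_0}2\|f\|_t^2$.
\end{proof}

\begin{lem}\label{zigzag}
Let $\Omega$ be bounded and pseudoconvex and let $j\le0$. Let $v\in\mathcal C^j(\Omega)\cap\Dom\nabla$ be such that $\nabla v$ has type $0$. Then $v=v^\flat+\nabla w$ for some $w\in\mathcal C^{j-1}(\Omega)\cap\Dom\nabla$ and some $v^\flat\in A^2(\Omega,Y)\otimes\bigwedge^{-j}\C^n$ with $\|v^\flat\|\le C\|v\|$. Here the norms are unweighted and $C$ does not depend on $v$.
\end{lem}

\begin{proof}
Let $v_q$ be the non-zero component of $v$ of highest type. The component of $\nabla v$ of type $q+1$ is $\db v_q$, so $\db v_q=0$. If $q=0$ we are done. Otherwise Theorem \ref{scv}(i) gives $w$ with $\db w=v_q$ and $\|w\|\le C\|v\|$. The element $v-\nabla w=v-v_q-dw$ has the same image under $\nabla$ as $v$, its norm is at most $C\|v\|$, and its components have type less than $q$. We conclude by induction on $q$.
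\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Let $Y$ be the dual space of $H$ and let $S_i$ be the transpose of $T_i$. Then $\sri(S)=\sle(T)\subset D_1$.

Let $(e_j)$ be an orthonormal basis of $A^2(D_1)$. The Bergman kernel $\sum_j|e_j|^2$ is bounded on $\overline D_0$, so $\sum_j\|\Phi(e_j|_{D_0})\|^2<\infty$. Hence there is a bounded linear functional $\widehat\Phi$ on $A^2(D_1,Y)$ such that
\[
\widehat\Phi(f\otimes y)=y(\Phi(f|_{D_0})).
\]
As $\Phi$ is a module map, $\widehat\Phi$ vanishes on $\sum_i(S_i-z_i)A^2(D_1,Y)$. Moreover $\Phi(p)=p(T)\Phi(1)=0$ for every polynomial $p$. By Taylor expansion, $\widehat\Phi$ vanishes on the restriction to $D_1$ of every element of $A^2(B,Y)$.

Let $F=f\otimes y$ with $f\in\OO(D)$ and $y\in Y$. By Theorem \ref{scv}(ii) it suffices to show that $\widehat\Phi(F)=0$. Choose $\theta\in C_c^\infty(\{u<3\})$ equal to $1$ on $\{u\le2\}$. Then $\theta F\in\mathcal C^0(B)$, and $\nabla(\theta F)=\db\theta\cdot F$ is supported in $\{u\ge2\}$. Lemma \ref{solve} and \eqref{gap} give, for large $t$, an element $v_t\in\mathcal C^0(B)$ with $\nabla v_t=\nabla(\theta F)$ and
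\[
\int_{D_1}|v_t|^2\le e^{(2b-1)t}\|v_t\|_t^2\le Ce^{(2b-1)t}e^{-2bt}=Ce^{-t}.
\]
The element $G_t:=\theta F-v_t$ is $\nabla$-closed on $B$, and $v_t$ is $\nabla$-closed on $D_1$. By Lemma \ref{zigzag} we may write
\[
G_t=G_t^\flat+\nabla w\ \text{ on }B,\qquad v_t=v_t^\flat+\nabla w'\ \text{ on }D_1,
\]
where $G_t^\flat\in A^2(B,Y)$, and $v_t^\flat\to0$ in $A^2(D_1,Y)$ as $t\to\infty$. On $D_1$ we get
\[
F-G_t^\flat-v_t^\flat=\nabla(w+w').
\]
The left hand side has type $0$, so Lemma \ref{zigzag} applies to $w+w'\in\mathcal C^{-1}(D_1)$. It shows that $\nabla(w+w')=d\big((w+w')^\flat\big)$, which lies in $\sum_i(S_i-z_i)A^2(D_1,Y)$. Therefore $\widehat\Phi(F)=\widehat\Phi(v_t^\flat)$. Letting $t\to\infty$ gives $\widehat\Phi(F)=0$.
\end{proof}

\section{The main theorem}\label{sec-main}

We continue with the notation of \S\ref{sec-bergman}. In \S\ref{sec-apriori} and \S\ref{sec-criterion}, $T$ is any commuting tuple on a Hilbert space $H$ with $\sle(T)\subset D_0$.

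\subsection{An a priori estimate}\label{sec-apriori}

\begin{prop}\label{apriori}
There is $C>0$ such that every bounded linear map $\Phi:A^2(D_0)\to H$ satisfies
\[
\|\Phi\|\le C\big(\|\Phi(1)\|+\df(\Phi)\big).
\]
\end{prop}

\begin{proof}
If not, there are maps $\Phi_m$ of norm $1$ with $\Phi_m(1)\to0$ and $\df(\Phi_m)\to0$. Fix a free ultrafilter $\omega$ on the positive integers. All limits in this proof are taken along $\omega$.

The tuple induced by $T$ on the Hilbert space ultrapower $H^\omega$ has the same left spectrum as $T$. The map $f\mapsto(\Phi_m(f))_m$ is a module map $A^2(D_0)\to H^\omega$ which kills $1$. So Proposition \ref{unique} gives $\lim\|\Phi_m(f)\|=0$ for every $f\in A^2(D_0)$.

Choose unit vectors $f_m$ with $\|\Phi_m(f_m)\|\ge1/2$, let $f$ be their weak limit, and put $g_m:=f_m-f$. Then $\|g_m\|\le2$, the weak limit of $g_m$ is $0$, and
\begin{equation}\label{half}
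\lim\|\Phi_m(g_m)\|\ge1/2.
\end{equation}
Since $\partial D_0$ is compact and disjoint from $\sle(T)$, there is $r>0$ such that $\max_i\|(T_i-a_i)x\|\ge2r\|x\|$ for all $a\in\partial D_0$ and $x\in H$. By iteration,
\begin{equation}\label{iterate}
\max_{|\alpha|=N}\|(T-a)^\alpha x\|\ge(2r)^N\|x\|\qquad(N\ge1).
\end{equation}
Choose a continuous partition of unity $\varphi_0,\dots,\varphi_s$ on $\overline D_0$ such that $\varphi_0$ has compact support in $D_0$, and each $\varphi_j$ with $j\ge1$ is supported in a polydisc of radius $r$ centred on $\partial D_0$. We have $g_m=\sum_j\Pi(\varphi_jg_m)$. By Montel's theorem, multiplication by $\varphi_0$ is compact on $A^2(D_0)$. Hence $\lim\|\Pi(\varphi_0g_m)\|=0$.

Fix $j\ge1$, let $a$ be the centre of the corresponding polydisc, and put $h_m:=\Pi(\varphi_jg_m)$. Theorem \ref{scv}(iii) gives $\lim\|h_m-\varphi_jg_m\|=0$. Since $\df(\Phi_m)\to0$, we obtain for each multi-index $\alpha$ that
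\[
\lim\|(T-a)^\alpha\Phi_m(h_m)\|=\lim\|\Phi_m((z-a)^\alpha h_m)\|
\le\lim\|(z-a)^\alpha\varphi_jg_m\|\le2r^{|\alpha|}.
\]
By \eqref{iterate}, $\lim\|\Phi_m(h_m)\|\le2^{1-N}$ for every $N$, so this limit is $0$. Summing over $j$ contradicts \eqref{half}.
\end{proof}

\subsection{A criterion for the spectral inclusion}\label{sec-criterion}

\begin{defn}
A vector $\xi\in H$ is approximable if there are bounded linear maps $\Phi_N:A^2(D_0)\to H$ such that $\Phi_N(1)\to\xi$ and $\df(\Phi_N)\to0$.
\end{defn}

No bound on $\|\Phi_N\|$ is required. The approximable vectors form a linear subspace of $H$, which is closed by a diagonal argument.

\begin{lem}\label{criterion}
If every vector of $H$ is approximable, then $\sigma(T)\subset D$.
\end{lem}

\begin{proof}
Let $\xi\in H$ and let $\Phi_N$ be as in the definition. Proposition \ref{apriori}, applied to $\Phi_N-\Phi_{N'}$, shows that $\Phi_N$ converges in norm. The limit is a module map $\Phi_\xi$ with $\Phi_\xi(1)=\xi$. By the same proposition $\Phi_\xi$ is the only such module map, and $\|\Phi_\xi\|\le C\|\xi\|$. Uniqueness implies that $\Phi_\xi$ is linear in $\xi$ and that $\Phi_{T_j\xi}=T_j\Phi_\xi$.

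Let $\lambda\notin D$, let $f_i\in\OO(D)$ be as in Theorem \ref{scv}(iv), and define $B_i\xi:=\Phi_\xi(f_i)$. The operators $B_i$ are bounded and commute with every $T_j$. Moreover
\[
\sum_i(T_i-\lambda_i)B_i\xi=\Phi_\xi\Big(\sum_i(z_i-\lambda_i)f_i\Big)=\xi .
\]
Hence $\lambda\notin\sigma(T)$ by \eqref{bezout}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $T$ be a commuting $n$-tuple in a finite von Neumann algebra $\cM$, and let $D$ be a pseudoconvex open set containing $\sle(T)$. Then $\sigma(T)\subset D$.
\end{thm}

\begin{proof}
For $n=1$ we have $\sle(T)=\sigma(T)$. So let $n\ge2$, and apply the above with $K=\sle(T)$.

The algebra $\cM$ is a product of von Neumann algebras $\cM_\beta$ with faithful normal tracial states. We let it act on $H:=\bigoplus_\beta L^2(\cM_\beta)$. By Lemma \ref{criterion} it suffices to show that every vector in each summand is approximable. Fix a summand and denote its trace by $\tau$. From now on we write $T$ for the component of the tuple in $\cM_\beta$. Its left spectrum is contained in $K$.

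Choose $R\ge1$ with $\|T_i-a_i\|\le R$ for all $i$ and all $a\in K$. Choose $0<\rho\le1$ such that the closed polydiscs of radius $\rho$ centred on $K$ lie in $D_0$. Their union is compact. So Cauchy's inequalities show that the Taylor coefficients $f_\alpha$ of any $f\in A^2(D_0)$ at any $a\in K$ satisfy
\begin{equation}\label{cauchy}
|f_\alpha|\le C\rho^{-|\alpha|}\|f\|.
\end{equation}
Finally, choose $r>0$ with $2rR^{n-1}<\rho^n$.

Partition $\C^n$ into countably many Borel rectangles of diameter at most $r$. By Theorem \ref{hs}(iii), it suffices to treat a unit vector $\xi$ in the range of $Q:=P(T,E)$, where $E$ is one of these rectangles and $Q\ne0$. Then $\nu_T(E)>0$, so $E$ contains a point $a\in K$ by Theorem \ref{hs}(iv). It follows that $Q\le P(T_i-a_i,r\overline\DD)$ for every $i$.

By parts (i) and (ii) of Theorem \ref{hs}, the uniformly bounded positive elements
\[
X_{i,N}:=\big|((T_i-a_i)Q)^N\big|^{1/N}\in Q\cM_\beta Q
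\]
converge strongly, as $N\to\infty$, to an element of norm at most $r$. Let $q_{i,N}\le Q$ be the spectral projection of $X_{i,N}$ for $[0,2r]$. If $g\ge0$ is continuous, vanishes on $[0,r]$ and equals $1$ on $[2r,\infty)$, then
\[
\tau(Q-q_{i,N})\le\tau(g(X_{i,N}))\to0 .
\]
Hence $q_N:=\bigwedge_iq_{i,N}$ satisfies $\tau(Q-q_N)\to0$, and so $\xi_N:=q_N\xi$ converges to $\xi$. Since $Q$ is $T_i$-invariant, we have $\|(T_i-a_i)^N\xi_N\|\le(2r)^N$. A multi-index of length $nN$ has an entry which is at least $N$, and therefore
\begin{equation}\label{small}
\|(T-a)^\alpha\xi_N\|\le(2rR^{n-1})^N\qquad(|\alpha|=nN).
\end{equation}

Using the Taylor coefficients at $a$, define
\[
\Phi_N(f):=\sum_{|\alpha|<nN}f_\alpha(T-a)^\alpha\xi_N .
\]
Then $\Phi_N(1)=\xi_N$ and
\[
(T_i-a_i)\Phi_N(f)-\Phi_N((z_i-a_i)f)=\sum_{|\alpha|=nN-1}f_\alpha(T_i-a_i)(T-a)^\alpha\xi_N .
\]
By \eqref{cauchy} and \eqref{small},
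\[
\df(\Phi_N)\le C(nN)^n\big(2rR^{n-1}\rho^{-n}\big)^N\to0 .
\]
Thus $\xi$ is approximable.
\end{proof}

\begin{rem}
A joint eigenvector $\xi$ with eigenvalue $a$ is approximable, as one sees from the module map $f\mapsto f(a)\xi$. So the conclusion of Theorem \ref{main} also holds for every commuting tuple on a Hilbert space whose joint eigenvectors span a dense subspace.
\end{rem}

\section{Envelopes of holomorphy}\label{sec-env}

In this section $n\ge1$ is arbitrary and $K\subset\C^n$ is compact and non-empty. We construct commuting matrices which imitate multiplication by the coordinates near $K$, and we measure them in a norm which penalizes $\db$. The use of $\db$ and Hartogs' theorem to produce unexpected joint spectra goes back to an example of Taylor \cite{Tay1}; see also \cite{Tim}. Here we need finite dimensional models with uniform estimates.

\subsection{The matrices}
Let $0<\delta\le1$ and let $A\ge1/\delta$ be an integer. Put
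\[
U:=\{z:\dist(z,K)<\delta\},\qquad U':=\{z:\dist(z,K)<2\delta\}.
\]
Let $W$ be the direct sum of $n$ copies of $H^{-1}(U)$, the dual of the Sobolev space $H^1_0(U)$. The operator $\db:L^2(U)\to W$ has norm at most $\sqrt n$. A smooth function $g$ on $U$ acts on $W$ with norm at most $2\|g\|_{C^1(U)}$, where $\|g\|_{C^1(U)}$ is the sum of the suprema of $|g|$ and of the length of its gradient. If $g$ is holomorphic and this norm is finite, then $g$ commutes with $\db$.

By intersecting $U$ with a grid of half-open cubes, we partition it into finitely many Borel sets $E_\nu$ of positive measure and of diameter at most $1/A$. Choose $w_\nu\in E_\nu$ and $a_\nu\in K$ with $|w_\nu-a_\nu|<\delta$. Every point of $K$ is within $2\delta$ of some $a_\nu$.

Let $S$ be the nilpotent shift $(x_1,\dots,x_{A^2})\mapsto(0,x_1,\dots,x_{A^2-1})$ on $\C^{A^2}$, and let $\ell(x):=A^{-1}\sum_jx_j$. Then $\|\ell\|=1$ and $\|\ell\circ(S-1)\|=1/A$. Let $V:=\bigoplus_\nu\C^{A^2}$, with its standard norm denoted by $|\cdot|$, and put
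\[
T_i:=\bigoplus_\nu\big(a_{\nu,i}+(w_{\nu,i}-a_{\nu,i})S\big).
\]
These operators commute, and their joint spectrum is the set of points $a_\nu$. If $f$ is holomorphic on $U'$, then $g_\nu(\zeta):=f(a_\nu+\zeta(w_\nu-a_\nu))$ is holomorphic near $\overline\DD$, and $f(T)=\bigoplus_\nu g_\nu(S)$.

Define a contraction $J:(V,|\cdot|)\to L^2(U)$ and an operator $L:V\to W$ by
\[
Jx:=\sum_\nu\ell(x_\nu)\vol(E_\nu)^{-1/2}\mathbf 1_{E_\nu},\qquad Lx:=A\,\db Jx .
\]
The vector $x_0:=J^*1$ satisfies $Jx_0=1$, $Lx_0=0$ and $|x_0|^2=\vol(U)$. We now equip $V$ with the Hilbert norm
\[
\|x\|^2:=|x|^2+\|Lx\|_W^2,
\]
and we write $T^{\delta,A}$ for the tuple $T$ acting on this Hilbert space.

\begin{lem}\label{matrices}
The tuple $T=T^{\delta,A}$ has the following properties.
\begin{itemize}
\item[(i)] $\|f(T)\|\le C\|f\|_{C^1(U')}$ for all $f\in\OO(U')$, where $C$ depends only on $n$.
\item[(ii)] If $\lambda\notin K$ and $2\delta\le\dist(\lambda,K)$, then $\|x\|\le C\sum_i\|(T_i-\lambda_i)x\|$ for all $x\in V$, where $C$ depends only on $K$ and $\lambda$.
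\item[(iii)] If $\lambda\in\widetilde K$ and $\delta$ is fixed, then the least eigenvalue of $\Delta_0(\lambda)$ tends to $0$ as $A\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $\|f\|_{C^1(U')}\le1$. By von Neumann's inequality, $|f(T)x|\le|x|$. Write $g_\nu(\zeta)-f(w_\nu)=(\zeta-1)h_\nu(\zeta)$. On $\overline\DD$ we have $\sup|h_\nu|\le\sup|g_\nu'|\le1$, and hence
\[
\|\ell\circ g_\nu(S)-f(w_\nu)\ell\|=\|\ell\circ(S-1)h_\nu(S)\|\le1/A .
\]
We also have $|f-f(w_\nu)|\le1/A$ on $E_\nu$, since the segments from $w_\nu$ to the points of $E_\nu$ lie in $U'$. It follows that
\begin{equation}\label{intertwine}
\|Jf(T)x-fJx\|_{L^2(U)}\le\frac2A|x|,\qquad\|Lf(T)x-fLx\|_W\le2\sqrt n\,|x| .
\end{equation}
As $\|fLx\|_W\le2\|Lx\|_W$, this proves (i).

(ii) Let $\rho:=\dist(\lambda,K)$. The triangle inequality in each block gives
\begin{equation}\label{base}
\Big(\sum_i|(T_i-\lambda_i)x|^2\Big)^{1/2}\ge(\rho-\delta)|x|\ge\frac\rho2|x| .
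\end{equation}
The functions $s_i:=(\bar z_i-\bar\lambda_i)/|z-\lambda|^2$ satisfy $\sum_is_i(z_i-\lambda_i)=1$, and their $C^1(U)$-norms are bounded in terms of $\rho$. Applying \eqref{intertwine} to multiples of the coordinate functions, we get
\[
\|Lx\|_W\le C\sum_i\|(z_i-\lambda_i)Lx\|_W\le C\sum_i\|L(T_i-\lambda_i)x\|_W+C|x| .
\]
Together with \eqref{base} this proves (ii).

(iii) Suppose that $\Delta_0(\lambda)\ge c>0$ along a sequence $A\to\infty$. Then we can write $x_0=\sum_i(T_i-\lambda_i)x_i$ with
\[
\|x_i\|\le c^{-1/2}\|x_0\|=c^{-1/2}\vol(U)^{1/2}.
\]
The functions $Jx_i$ are bounded in $L^2(U)$, and $\db Jx_i=A^{-1}Lx_i$ tends to $0$ in $W$. By \eqref{intertwine}, $\sum_i(z_i-\lambda_i)Jx_i$ tends to $1$ in $L^2(U)$. After passing to a subsequence, each $Jx_i$ converges weakly to some $f_i\in L^2(U)$. These limits are holomorphic on $U$ and satisfy $\sum_i(z_i-\lambda_i)f_i=1$. This contradicts $\lambda\in\widetilde K$.
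\end{proof}

\subsection{Realizing the envelope}

\begin{proof}[Proof of Theorem \ref{intro-env}]
Let $(\lambda^{(j)})_{j\ge1}$ be a dense sequence in $\widetilde K$. By Lemma \ref{matrices}(iii), for each $m\ge1$ we can choose $A_m\ge m$ such that, for the tuple $T^{(m)}:=T^{1/m,A_m}$, the least eigenvalue of $\Delta_0(\lambda^{(j)})$ is at most $1/m$ for all $j\le m$. Let $T:=\bigoplus_mT^{(m)}$. It is bounded by Lemma \ref{matrices}(i). The closed set $\sri(T)$ contains every $\lambda^{(j)}$, and hence contains $\widetilde K$.

The joint eigenvalues of the tuples $T^{(m)}$ are dense in $K$, so $K\subset\sle(T)$. Let $\lambda\notin K$. Then $\lambda\notin\sigma(T^{(m)})$ for every $m$, and Lemma \ref{matrices}(ii) gives a lower bound for $T^{(m)}-\lambda$ which is uniform for large $m$. Hence $\sle(T)=K$.

Finally let $\lambda\notin\widetilde K$, and choose $f_i\in\OO(K)$ with $\sum_i(z_i-\lambda_i)f_i=1$. For all large $m$ the operators $f_i(T^{(m)})$ are uniformly bounded by Lemma \ref{matrices}(i). They commute with $T^{(m)}$ and satisfy $\sum_i(T^{(m)}_i-\lambda_i)f_i(T^{(m)})=1$. By \eqref{bezout}, $\lambda$ is not in the Taylor spectrum of the direct sum of these $T^{(m)}$. The finitely many remaining summands have spectrum in $K$. Thus $\sigma(T)\subset\widetilde K\subset\sri(T)\subset\sigma(T)$.
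\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-main}]
Theorem \ref{main} says that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). By Theorem \ref{intro-env}, we have $\widetilde K\subset D$ for every non-empty compact set $K\subset D$. We deduce (i) by the classical argument with Hartogs figures, compare \cite[\S2.6]{Ho}.

We may assume that $D\ne\C^n$. Let $\varrho(z)$ be the distance from $z$ to $\C^n\setminus D$. We must show that $-\log\varrho$ is plurisubharmonic on $D$. Suppose that $z_0+\overline\DD w\subset D$, and that $p$ is a polynomial in one variable such that
\begin{equation}\label{distance}
\varrho(z_0+\zeta w)\ge|e^{-p(\zeta)}|
\end{equation}
for $|\zeta|=1$. It suffices to prove \eqref{distance} for $|\zeta|\le1$.

Let $v\in\C^n$ with $|v|<1$, and put
\[
\gamma(\zeta,s):=z_0+\zeta w+se^{-p(\zeta)}v,\qquad X:=(\overline\DD\times\{0\})\cup(\partial\DD\times\overline\DD).
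\]
Then $K:=\gamma(X)$ is a compact subset of $D$. Let $\lambda\notin\widetilde K$, so that $\sum_i(z_i-\lambda_i)f_i=1$ near $K$ for some $f_i\in\OO(K)$. By Hartogs' theorem the germs $f_i\circ\gamma$ along $X$ extend to holomorphic functions $F_i$ on a connected neighbourhood of $\overline\DD^2$. The identity $\sum_i(\gamma_i-\lambda_i)F_i=1$ persists there, so $\lambda\notin\gamma(\overline\DD^2)$. Hence $\gamma(\overline\DD^2)\subset\widetilde K\subset D$. Since $v$ was arbitrary, \eqref{distance} holds for $|\zeta|\le1$.
\end{proof}

\section{The Harte spectrum}\label{sec-further}

\subsection{A restriction on the degrees}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state. L\"uck \cite{Luc} has defined a dimension $\dim_\cM$, with values in $[0,\infty]$, on all algebraic right $\cM$-modules. It is additive in short exact sequences, and for a projection $p\in M_N(\cM)$ the dimension of $p\cM^N$ is the unnormalized trace of $p$.

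\begin{proof}[Proof of Theorem \ref{intro-degrees}(i)]
Suppose that $\Delta_{k-1}(\lambda)$ and $\Delta_{k+1}(\lambda)$ are invertible but $\Delta_k(\lambda)$ is not. Then $d_k$ and $d_{k+1}$ have closed range, and hence so does $\Delta_k$. So the projection $p\in M_N(\cM)$ onto the kernel of $\Delta_k$ is non-zero, where $N=\binom nk$. After cutting down by a central projection we may assume that $\cM$ has a faithful normal tracial state.

Let $H_j$ be the homology of the Koszul complex of $T-\lambda$ acting on $\cM$ by left multiplication. It is a right $\cM$-module. The elements of $p\cM^N$ are cycles and $pd_{k+1}=0$, so $p\cM^N$ injects into $H_k$. Thus $\dim_\cM H_k>0$. On the other hand $H_{k-1}=H_{k+1}=0$, because in these degrees every cycle $x$ is equal to $dd^*\Delta^{-1}x$.

Let $H'_j$ be the corresponding homology for the first $n-1$ operators. It has finite dimension. By additivity, the kernel and the cokernel of $T_n-\lambda_n$ on $H'_j$ have the same dimension, say $c_j$. The standard exact sequence
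\[
0\to\coker(T_n-\lambda_n\mid H'_j)\to H_j\to\ker(T_n-\lambda_n\mid H'_{j-1})\to0
\]
gives $\dim_\cM H_j=c_j+c_{j-1}$ for all $j$. Hence $c_{k-1}=c_k=0$ and $\dim_\cM H_k=0$, which is a contradiction.
\end{proof}

\subsection{Weighted shifts}
Fix $1\le j\le n$. Let $\cP$ be the set of $\alpha\in\Z^n$ which have fewer than $j$ negative coordinates. It satisfies $\cP+e_i\subset\cP$, where $e_i$ is the $i$-th basis vector. For $0\le s\le1$ define contractions on $\ell^2(\Z^n)$ by
\[
V^s_i\delta_\alpha:=
\begin{cases}
s\,\delta_{\alpha+e_i}&\text{if }\alpha\notin\cP\text{ and }\alpha+e_i\in\cP,\\
\delta_{\alpha+e_i}&\text{otherwise.}
\end{cases}
\]
The tuple $V^1$ consists of commuting unitaries, and $V^s$ is similar to it for $s>0$. By continuity $V^s$ is a commuting tuple for all $s\in[0,1]$.

\begin{lem}\label{model}
Let $\lambda\in\DD^n$. Then $\lambda\notin\Sigma_k(V^s)$ for all $s\in[0,1]$ and all $k\ne j-1,j$. Moreover, $\lambda\in\Sigma_{j-1}(V^0)\cap\Sigma_j(V^0)$.
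\end{lem}

\begin{proof}
The subspace $X:=\ell^2(\cP)$ is invariant under $V^s$. The tuples induced on $X$ and on the quotient $X':=\ell^2(\Z^n)/X$ do not depend on $s$, and $V^0$ is their direct sum. We write $H_k(X)$ and $H_k(X')$ for their Koszul homology at $\lambda$.

In one variable, the shift minus $\lambda_i$ is injective with one dimensional cokernel on $\ell^2(\Z_{\ge0})$. It is surjective with one dimensional kernel on $\ell^2(\Z)/\ell^2(\Z_{\ge0})$. Now filter $\ell^2(\Z^n)$ by the number of negative coordinates. For the tuple $V^1$, the $k$-th graded piece is a direct sum of $\binom nk$ tensor products, each with $n-k$ factors of the first kind and $k$ factors of the second. Its Koszul homology therefore has dimension $\binom nk$ and lies in degree $k$.

Hence $H_*(X)$ and $H_*(X')$ are finite dimensional. The first lies in degrees at most $j-1$, and the second in degrees at least $j$. The Koszul complex of $V^1-\lambda$ is exact, so $H_k(X')\cong H_{k-1}(X)$ for all $k$. Thus only $H_{j-1}(X)\cong H_j(X')$ can be non-zero. It is indeed non-zero, since the Euler characteristic of $H_*(X)$ is
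\[
\sum_{k<j}(-1)^k\binom nk=(-1)^{j-1}\binom{n-1}{j-1}.
\]
This proves the second assertion. By the long exact sequence, the Koszul homology of $V^s-\lambda$ is finite dimensional and lies in degrees $j-1$ and $j$. In particular all the differentials have closed range, and the first assertion follows.
\end{proof}

We pass from $V^0$ to $V^1$ by varying the weights slowly, a device which goes back to Berg \cite{Berg}. For $m\ge1$ let $G_m:=(\Z/4m^2\Z)^n$, which we identify with the box $[-2m^2,2m^2)^n\cap\Z^n$. Put
\[
h(\alpha):=\max\Big(0,\,m-\frac{|\alpha|_\infty}m\Big),\qquad
w(\alpha):=\begin{cases}e^{-h(\alpha)}&\text{if }\alpha\in\cP,\\ 1&\text{if }\alpha\notin\cP,\end{cases}
\]
and define a tuple on $\ell^2(G_m)$ by
\[
T^{(m)}_i\delta_\alpha:=\frac{w(\alpha+e_i)}{w(\alpha)}\,\delta_{\alpha+e_i}.
\]
It is similar to a tuple of commuting unitaries. So it commutes, and its spectrum lies in the torus $(\partial\DD)^n$. The function $h$ changes by at most $1/m$ between neighbouring points, and $w(\alpha)=1$ if $|\alpha|_\infty\ge m^2$. Since $\cP+e_i\subset\cP$, it follows that $\|T^{(m)}_i\|\le e^{1/m}$. Let $T^{[j]}:=\bigoplus_mT^{(m)}$.

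\begin{prop}\label{shifts}
We have $\sigma(T^{[j]})=\Sigma_{j-1}(T^{[j]})=\Sigma_j(T^{[j]})=\overline\DD^n$. For $k\ne j-1,j$ the set $\Sigma_k(T^{[j]})$ does not meet $\DD^n$.
\end{prop}

\begin{proof}
On each fixed finite subset of $\Z^n$, the weights of $T^{(m)}$ converge to those of $V^0$. Let $\lambda\in\DD^n$ and $k\in\{j-1,j\}$. By Lemma \ref{model} there are finitely supported unit vectors on which the Laplacian $\Delta_k(\lambda)$ of $V^0$ is arbitrarily small. The same vectors work for $T^{(m)}$ when $m$ is large. So the closed set $\Sigma_k(T^{[j]})$ contains $\overline\DD^n$.

Now suppose either that $\lambda\notin\overline\DD^n$ and $k$ is arbitrary, or that $\lambda\in\DD^n$ and $k\ne j-1,j$. We must show that $\lambda\notin\Sigma_k(T^{[j]})$. We have $\lambda\notin\Sigma_k(V^s)$ for all $s\in[0,1]$. In the first case this holds because some $V^s_i-\lambda_i$ is invertible, and in the second it is Lemma \ref{model}.

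For any of our tuples put $F:=d(\lambda)+d(\lambda)^*$, so that $\|Fx\|^2=\langle\Delta_kx,x\rangle$ for $x$ of degree $k$. By compactness of $[0,1]$ there is $c>0$ such that $\|Fx\|\ge c\|x\|$ in degree $k$ for all the tuples $V^s$.

From now on $F$ refers to $T^{(m)}$ with $m$ large. Let $L:=\lfloor\sqrt m\rfloor$, and consider a cube of side $L+2$ in $G_m$. If it wraps around the boundary of the box, then $w=1$ on it, and the weights of $T^{(m)}$ in the cube are those of $V^1$. Otherwise these weights differ by $O(L/m)$ from those of $V^s$, where $s=e^{-h(\alpha_0)}$ for any point $\alpha_0$ of the cube. Hence
\begin{equation}\label{local}
\|Fx\|\ge(c-CL/m)\|x\|
\end{equation}
for every $x$ of degree $k$ which is supported in a cube of side $L$.

For $\gamma\in G_m$ let $\varphi_\gamma$ be $L^{-n/2}$ times the indicator function of the cube $\gamma+[0,L)^n$. Then
\[
\sum_\gamma\varphi_\gamma(\alpha)^2=1,\qquad\sum_\gamma|\varphi_\gamma(\alpha+e_i)-\varphi_\gamma(\alpha)|^2=\frac2L .
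\]
The second identity gives $\sum_\gamma\|[F,\varphi_\gamma]x\|^2\le CL^{-1}\|x\|^2$. For arbitrary $x$ of degree $k$ we apply \eqref{local} to each $\varphi_\gamma x$ and obtain
\begin{align*}
\|Fx\|=\Big(\sum_\gamma\|\varphi_\gamma Fx\|^2\Big)^{1/2}
&\ge\Big(\sum_\gamma\|F\varphi_\gamma x\|^2\Big)^{1/2}-CL^{-1/2}\|x\|\\
&\ge\big(c-CL/m-CL^{-1/2}\big)\|x\| .
\end{align*}
So $\Delta_k(\lambda)\ge c^2/4$ on $T^{(m)}$ for all large $m$. For each of the finitely many other $m$ it is invertible, as $\lambda\notin(\partial\DD)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-degrees}(ii)]
Let $T^{\partial}$ be a diagonal tuple on $\ell^2$ whose joint eigenvalues form a dense subset of the topological boundary of $\DD^n$. Then $\Sigma_k(T^\partial)$ is this boundary for all $0\le k\le n$. Let $T$ be the direct sum of $T^\partial$ and of the tuples $T^{[j]}$ with $\{j-1,j\}\subset Z$. It is a bounded direct sum of tuples of matrices, so we may regard it as a tuple in $\cR$. It has the required properties by Proposition \ref{shifts}.

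It remains to prove the last assertion of the theorem. If $n\le2$, then part (i) gives $\sigma(T)=\Sigma_0(T)\cup\Sigma_n(T)$. If $n\ge3$, take $Z=\{1,2\}$. Then $\sle(T)=\sri(T)$ is the boundary of the polydisc, whereas $\sigma(T)=\overline\DD^n$.
\end{proof}

\end{document}
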